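\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\GR}{G_{\R}}
\newcommand{\PR}{P_{\R}}
\newcommand{\XR}{X_{\R}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
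\newcommand{\bq}{\mathbf q}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Equivariant star products for every flag manifold]
{Equivariant Star Products Exist for the Cotangent Bundle of Every Flag Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XR$ be a generalized flag manifold of a real semisimple group $\GR$, with
complexification $X$. We prove that $\Pol(T^*\XR)$ always has a $\GR$-equivariant
quantization, local on $\XR$, into differential operators on half-densities. This solves
a problem of R.~Brylinski. Her preferred star product on the algebraic part $\RR$ of
$\Pol(T^*\XR)$ exists with no hypothesis on the moment map, and it extends to all smooth
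symbols. We count the solutions in each degree, and we obtain natural quantizations on
curved parabolic geometries. The main step is a cohomology vanishing theorem, which we
deduce from work of Davis, Vilonen and Mason-Brown on Hodge modules.

We also prove Brylinski's conjecture that the completion of $\RR$ consists of holomorphic
functions on $T^*X$, and we disprove her two conjectures on the form of the preferred
star product.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A real semisimple group $\GR$ acts on each of its flag manifolds $\XR=\GR/\PR$. It
therefore acts on the algebra $\B$ of differential operators on half-densities, and on the
algebra $\A=\Pol(T^*\XR)$ of their symbols. The equivariant deformation quantization
(EDQ) problem asks for a quantization map $\Q:\A\to\B$ which commutes with $\GR$ and is
local on $\XR$. Such a map gives a graded equivariant star product on $\A$.

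R.~Brylinski posed the problem in this generality in \cite{Br}. She showed that a solution
restricts to a map $\RR\to\DD$, where $\RR$ and $\DD$ consist of the symbols and operators
which are regular on the complexification $X=G/P$. Her main theorem
\cite[Th.~6.1]{Br} produces a preferred map $\bq:\RR\to\DD$ when $\RR$ is generated by
the momentum functions. She left open whether $\bq$ extends to $\A$, and whether any $\Q$
exists.

Solutions were found for projective space by Lecomte and Ovsienko \cite{LO} and for
quadrics by Duval, Lecomte and Ovsienko \cite{DLO}. Boniver and Mathonet \cite{BM}
treated parabolic subgroups with abelian unipotent radical. Curved versions are due to
Bordemann \cite{Bo}, to Mathonet and Radoux \cite{MR} and, for all almost Hermitian
symmetric structures, to \v Cap and \v Silhan \cite{CSi}. For general parabolic geometries
Kroeske \cite{Kr} constructs invariant bilinear operators away from certain excluded
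weights. The general constructions in these works separate symbols by eigenvalues of
Casimir operators. That cannot be done for an arbitrary flag manifold: already for full
flags in $\C^3$, the adjoint representation occurs among the symbols of degree $1$ and of
degree $2$.

We solve the EDQ problem for every $\XR$ in Theorem \ref{thm:main}. The preferred map
$\bq$ always exists, and every equivariant quantization map $\RR\to\DD$, in particular
$\bq$, extends to a solution $\Q$. We also find the exact number of free parameters in
$\Q$ in each degree.

To construct $\bq$ we follow Brylinski's method, with new arguments at the points where
she uses her hypothesis (\S\ref{sec_I}). The real issue is the extension. Its obstructions
lie in groups $H^1(P,S^d(\g/\p)\otimes V)$, where $V$ is an infinite-dimensional
$\g$-module. We show in \S\ref{sec_van} that all these groups vanish. Equivalently, the
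module induced from the $d$th symmetric power of the nilradical of $\p$ is projective in
the parabolic category $\mathcal O$. (For projective space, a link between quantization
and injective objects of that category was found by Conley and Grantcharov \cite{CG}.)

To prove the vanishing we localize $V$, push it forward along a diagonal, and apply the
theorem of Davis--Vilonen \cite{DV} and Davis--Mason-Brown \cite{DMB} on Hodge
filtrations. Davis and Vilonen had observed that their theorem, applied to a line bundle
on the diagonal, recovers a version of Broer's vanishing theorem \cite{Bro}; we put an
arbitrary simple highest weight module there. The vanishing persists in the presence of
curvature. So we get natural quantizations for curved parabolic geometries, and for all
line bundles (\S\ref{sec_curved}).

The last two sections settle the three conjectures of \cite{Br}. The preferred product has
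the form $\mu^x\star\phi=\mu^x\phi+\frac12\{\mu^x,\phi\}t+\Lambda^x(\phi)t^2$, and
Brylinski proposed to extend it by writing $\Lambda^x$ as a quotient of differential
operators on $T^*X$. This is impossible for full flags in $\C^3$. Her conjectural formula
for $\bq$ by symmetrization fails for full flags in $\C^4$ (\S\ref{sec_La}). Her
conjecture that the completion of $\RR$ is a space of holomorphic functions is true for
every $X$ (\S\ref{sec_fock}); see \cite{AB} for the analogous result on minimal nilpotent
orbits.

One natural question remains open. The extension of $\bq$ is not claimed to be unique, and
we do not know in general whether some extension satisfies the three term formula for all
smooth $\phi$ (Remark \ref{rem:open}).

\section{Symbols and operators on a flag manifold}\label{sec_set}

Let $\GR$ be a connected real form of a connected complex semisimple group $G$. Let $P$ be
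a parabolic subgroup of $G$ whose Lie algebra $\p$ is defined over $\R$. Put
$\PR=P\cap\GR$, $\XR=\GR/\PR$ and $X=G/P$.

Fix a Cartan involution $\sigma$ of $G$, with compact fixed group $G_c$. Then
$L=P\cap\sigma(P)$ is a Levi factor of $P$, and $\g=\n^-\oplus\fl\oplus\n$ with
$\p=\fl\oplus\n$. Let $E\in\fl$ be the derivative of a central cocharacter of $L$, chosen
with positive eigenvalues on $\n$. It acts with integer eigenvalues on every rational
$P$-module. We write
\[
S^d=S^d(\g/\p).
\]
A map $F$ from $G$ to a $P$-module is called \emph{equivariant} if $F(gp)=p^{-1}F(g)$, and
likewise for $\GR$. The left invariant vector field defined by $x\in\g$ is $\del_x$.

We have $\A=\bigoplus_d\A^d$, where $\A^d$ is the space of smooth sections of the
complexified bundle $S^dT\XR$, or of smooth equivariant maps $\GR\to S^d$. Put
$\phi^\alpha=(-1)^d\phi$ for $\phi\in\A^d$, and let $A^\beta$ be the formal transpose of
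$A\in\B$. Each $x\in\g$ acts on half-densities by a Lie derivative $\eta^x\in\B$, whose
symbol is the momentum function $\mu^x$.

As in \cite[\S4]{Br}, a \emph{$\GR$-equivariant quantization map} is a linear map
$\Q:\A\to\B$ with the following properties:
\begin{equation}\label{eq:ax}
\begin{array}{ll}
\text{(i)}&\text{for $\phi\in\A^d$, $\Q(\phi)$ has order $\le d$ and principal symbol $\phi$;}\\[2pt]
\text{(ii)}&\Q(\phi^\alpha)=\Q(\phi)^\beta;\\[2pt]
\text{(iii)}&\Q(\overline\phi)=\overline{\Q(\phi)};\\[2pt]
\text{(iv)}&\text{$\Q(\phi)$ vanishes on each open subset of $\XR$ over which $\phi$ does;}\\[2pt]
\text{(v)}&\text{$\Q$ commutes with $\GR$.}
\end{array}
\end{equation}
Then $\Q$ is bijective by (i), and $\Q(\mu^x)=\eta^x$ by (i) and (ii). Its star product is
$\phi\star\psi=\sum_pC_p(\phi,\psi)t^p$, where, for $\phi\in\A^j$ and $\psi\in\A^k$,
$C_p(\phi,\psi)$ is the component of $\Q^{-1}(\Q(\phi)\Q(\psi))$ in $\A^{j+k-p}$. This
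product satisfies all the axioms of the EDQ problem in \cite[\S3]{Br}.

Let $\RR\subset\A$ be the algebra of regular functions on $T^*X$. Let $\DD\subset\B$ be
the algebra of algebraic differential operators on $X$ twisted by the square root of the
canonical bundle $\omega_X$. By \cite[Prop.~5.1]{Br}, $\gr\DD=\RR$ and every $\Q$ maps
$\RR$ onto $\DD$. A \emph{$G$-equivariant quantization map} $\RR\to\DD$ is a linear map
satisfying (i), (ii), (iii) and (v).

The moment map of $T^*X$ is proper, so $\RR$ is a finitely generated $S(\g)$-module.
Hence $\dim\RR^d$ grows at most polynomially in $d$, and the weights of $\RR^d$ grow at
most linearly.

\section{The preferred star product and its extensions}\label{sec_thm}

A star product on $\RR$ is \emph{short} if $C_p(\RR^j,\RR^k)=0$ for $p>2\min(j,k)$. This
condition appears in \cite[Prop.~9.2]{Br}. It is studied in general in \cite{BPR} and
\cite{ES}, and we take the name from \cite{ES}. Let $\circ$ denote $\star$ at $t=1$, and
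let $\g\oplus\g$ act on $\RR$ by $\pi^{x,y}(\phi)=\mu^x\circ\phi-\phi\circ\mu^y$.

\begin{thm}\label{thm:main}
Let $\XR$ be any flag manifold of $\GR$.
\begin{itemize}
\item[(I)] There is a unique $G$-equivariant quantization map $\bq:\RR\to\DD$ whose star
product is short. For this product, $\RR$ has a positive definite hermitian form
$\ip{\cdot}{\cdot}$ such that the spaces $\RR^d$ are orthogonal and the operators
$\pi^{x,\sigma(x)}$ are skew-hermitian. The completion $\widehat\RR$ is the unitary
representation of $G$ on $L^2$ half-densities on $X$. For $\phi\in\RR$ we have
\begin{equation}\label{eq:three}
\mu^x\star\phi=\mu^x\phi+\tfrac12\{\mu^x,\phi\}t+\Lambda^x(\phi)t^2,
\end{equation}
where $\Lambda^x$ is the adjoint of multiplication by $\mu^{\sigma(x)}$.
\item[(II)] Every $G$-equivariant quantization map $\RR\to\DD$ extends to a
$\GR$-equivariant quantization map $\Q:\A\to\B$. In particular the EDQ problem has a
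solution which extends the star product in \textup{(I)}.
\item[(III)] The restrictions to $\A^d$ of all the $\GR$-equivariant quantization maps
form a real affine space of dimension
\[
\sum_{1\le k\le d/2}\dim\Hom_L(S^d,S^{d-2k}),
\]
and these restrictions can be chosen independently for different $d$. The map $\Q$ is
unique if and only if no irreducible $L$-module occurs in two different spaces $S^d$.
\end{itemize}
\end{thm}

\begin{proof}
We prove (I) in \S\ref{sec_I}, and (II) and (III) in \S\S\ref{sec_van}--\ref{sec_II}.
\end{proof}

For example, $\Q$ is unique when $\n$ is abelian. For full flags in $\R^3$ it is unique in
degrees $d\le3$, and it has one free parameter in degree $4$.

\section{Proof of (I) in Theorem \ref{thm:main}}\label{sec_I}

Let $\rho_P$ be the character $\frac12\tr(\ad|_\n)$ of $\p$. Consider the generalized
Verma module
\[
M=U(\g)\Big/\sum_{y\in\p}U(\g)\,(y+\rho_P(y)).
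\]
The adjoint action makes $M$ a rational $P$-module, in which $\n$ acts by left
multiplication. Local sections of $\omega_X^{1/2}$ are locally defined functions on $G$
killed by $\del_y+\rho_P(y)$ for $y\in\p$. So $\DD$ is the space of regular equivariant
maps $A:G\to M$.

Let $M_k$ be the eigenspace of $\ad E$ in $M$ with eigenvalue $-k$. Then $M_0=\C$, and we
write $A=\sum_{k\ge0}A_k$ with $A_k:G\to M_k$. Choose a basis $e_a$ of $\n$ with
$[E,e_a]=k_ae_a$, and let $f_a$ be the dual basis of $\n^-$ for the Killing form.

\begin{lem}\label{lem:cas}
There is $c>0$ such that $\square=-2\sum_af_ae_a$ acts on each $L$-isotypic component of
$M_k$ by a real scalar $\ge ck^2$.
\end{lem}

\begin{proof}
Choose positive roots which include those of $\n$, so that $\rho=\rho_L+\rho_P$. Consider
the component of highest weight $\nu$. For left multiplication by $\fl$ its highest weight
is $\nu-\rho_P$. So the Casimir element of $\g$ acts on it as
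$|\nu+\rho_L|^2-|\rho|^2-\square$. The Casimir element is a scalar on $M$, and on $M_0$ we
see that this scalar is $|\rho_L|^2-|\rho|^2$. Hence
$\square=|\nu|^2+2(\nu,\rho_L)\ge|\nu|^2$. Finally $\nu(E)=-k$.
\end{proof}

The half-density bundle of the real manifold $X$ is
$\omega_X^{1/2}\otimes\overline\omega_X^{1/2}$, so $\DD$ acts on its smooth sections by
holomorphic differential operators. Let $v$ be the positive $G_c$-invariant half-density
of $L^2$ norm $1$. Following \cite[\S8]{Br}, put
\[
\Delta(A)=Av,\qquad \gamma(A,B)=\int_X\Delta(A)\overline{\Delta(B)},\qquad
\T(A)=\gamma(A,1).
\]
Brylinski obtains the bijectivity in the next statement from results of Conze-Berline and
Duflo \cite{CBD} and Vogan \cite{Vo}. We give a direct proof, which we will make
quantitative in \S\ref{sec_fock}.

\begin{prop}\label{prop:Delta}
We have $\Delta(A)(gP)=A_0(g)\,v(gP)$ for $g\in G_c$. The map $\Delta$ is a bijection from
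$\DD$ onto the space of $G_c$-finite half-densities.
\end{prop}

\begin{proof}
The value of $Av/v$ at the base point is a linear functional of $A(1)\in M$. This
functional sends $1$ to $1$ and is invariant under the circle $\exp(i\R E)\subset G_c$. So
it is the projection $\epsilon:M\to M_0$. The formula follows by $G_c$-equivariance.

Consider the $P$-map $M\to\C[P/L]$ which sends $m$ to $p\mapsto\epsilon(p^{-1}m)$. Its
kernel lies in $\bigoplus_{k>0}M_k$. If the kernel were nonzero, it would contain a
nonzero vector killed by $\n$, hence by $\square$, against Lemma \ref{lem:cas}. So the map
is injective. Both sides are isomorphic to $S(\n^-)$ as $L$-modules, and the eigenspaces
of $E$ are finite-dimensional, so the map is bijective.

Inducing from $P$ to $G$, we find that $A\mapsto A_0$ is a bijection $\DD\to\C[G/L]$.
Restriction identifies $\C[G/L]$ with the $G_c$-finite functions on $G_c/(G_c\cap L)=X$.
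\end{proof}

Thus $\gamma$ is positive definite. Also $\DD^G=\C$, so $\T$ is the only $G$-invariant
functional on $\DD$ with $\T(1)=1$. This uniqueness gives $\T(A^\beta)=\T(A)$ and
$\T(\overline A)=\overline{\T(A)}$.

Since $\DD$ need not be generated by the $\eta^x$, we cannot define $\sigma$ on $\DD$
through generators. Let $\tau$ be the anti-linear involution of $\DD$ given by
$\Delta(\tau A)=\overline{\Delta(A)}$, and put $A^\sigma=\tau(A^\beta)$.

\begin{prop}\label{prop:sigma}
The map $\sigma$ is an anti-linear algebra involution of $\DD$. It preserves the order
filtration and sends $\eta^x$ to $\eta^{\sigma(x)}$. The functional $\T$ is a trace, and
$\gamma(A,B)=\T(AB^\sigma)$.
\end{prop}

\begin{proof}
Let $A'$ be the anti-holomorphic operator on $X$ conjugate to $A^\beta$. Then
$A^\sigma v=A'v$ and $(AB)'=B'A'$. Holomorphic and anti-holomorphic operators commute, so
\[
A^\sigma B^\sigma v=A^\sigma B'v=B'A'v=(AB)^\sigma v .
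\]
Thus $\sigma$ is an anti-linear automorphism. Integration by parts gives
\[
\gamma(A,B)=\int_X(B'Av)\,v=\int_X(AB^\sigma v)\,v=\T(AB^\sigma).
\]
For $x\in\operatorname{Lie}G_c$, invariance of $v$ says that $(\eta^x)'v=\eta^xv$. So
$(\eta^x)^\sigma=\eta^{\sigma(x)}$ for all $x\in\g$.

Since $\RR$ is a finite $S(\g)$-module, there are finitely many $B_i\in\DD$ such that
$\DD_{\le d}\subset\sum_iU_{\le d}(\g)B_i$ for all $d$. Hence
$\ord A^\sigma\le\ord A+r$ for a constant $r$. As $\RR$ is a domain, applying this to
$A^k$ gives $k\ord A^\sigma\le k\ord A+r$ for all $k$. So $\sigma$ preserves each
finite-dimensional space $\DD_{\le d}$, and so does $\tau$.

On $\RR^d$ the map $\beta$ induces $(-1)^d$. Therefore $\sigma^2=\tau\beta\tau\beta$
induces the identity on $\gr\DD$, and so it is unipotent on $\DD_{\le d}$. On the other
hand $\T(A^\sigma)=\overline{\T(A^\beta)}=\overline{\T(A)}$. This gives
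$\gamma(A^\sigma,B^\sigma)=\overline{\gamma(A,B)}$, so $\sigma^2$ is unitary. Hence
$\sigma^2=1$. Finally, since $\gamma$ is hermitian,
$\T(AB^\sigma)=\overline{\T(BA^\sigma)}=\T(B^\sigma A)$.
\end{proof}

The rest of the argument is that of \cite[\S\S9, 11]{Br}; compare \cite[\S3]{ES}. Put
\[
\cV^d=\{A\in\DD_{\le d}\mid\T(A\,\DD_{\le d-1})=0\}.
\]
By Proposition \ref{prop:sigma}, this is the $\gamma$-orthogonal complement of
$\DD_{\le d-1}$ in $\DD_{\le d}$. It is stable under $G$, $\beta$, complex conjugation and
$\sigma$. So $\bq(\RR^d)=\cV^d$ defines a $G$-equivariant quantization map. For the
symmetric form $\T(AB)$ the spaces $\cV^d$ are mutually orthogonal and nondegenerate.

Let $A\in\cV^j$, $B\in\cV^k$ and $C\in\cV^l$. If $l<j-k$ then $BC\in\DD_{\le j-1}$, so
$\T(ABC)=0$. If $l<k-j$ then in the same way $\T(ABC)=\T(BCA)=0$. So $\star$ is short.

Conversely, let $\bq'$ have a short star product. Then $\T(\bq'(\RR^d))=0$ for $d>0$,
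since $\RR^d$ has no invariants. Shortness now gives $\T(\bq'(\RR^j)\bq'(\RR^k))=0$ for
$j\ne k$. Hence $\bq'(\RR^d)=\cV^d$ and $\bq'=\bq$.

Put $\ip\phi\psi=\gamma(\bq(\phi),\bq(\psi))$. We have
\[
\Delta(\eta^xA-A\eta^{\sigma(x)})=(\eta^x-(\eta^x)')\,\Delta(A),
\]
and $\eta^x-(\eta^x)'$ is the Lie derivative along the real vector field on $X$ defined by
$x$. So $\Delta\bq$ identifies $\widehat\RR$ with the unitary representation on $L^2$
half-densities. Shortness gives \eqref{eq:three}. The formula
$\gamma(\eta^xA,B)=\gamma(A,B\eta^{\sigma(x)})$, for $A\in\cV^{d+1}$ and $B\in\cV^d$,
identifies $\Lambda^x$ as the stated adjoint. This proves (I).

\begin{remark}
Under Brylinski's hypothesis $\pi$ is also irreducible. This is false in general. For
$X=\mathbb{CP}^3$, the automorphism $A\mapsto\overline{A^\sigma}$ of $\DD$ induces
$x\mapsto-x^t$ on $\mathfrak{sl}_4$. Composing it with a suitable element of $SL_4(\C)$,
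we get a nontrivial automorphism which fixes $\mathfrak{sp}_4$. So for $G=Sp_4(\C)$ the
image of $U(\g)$ is a proper sub-bimodule of $\DD$.
\end{remark}

\section{A vanishing theorem for the cohomology of $P$}\label{sec_van}

For a rational $P$-module $U$, possibly of infinite dimension, we have
\begin{equation}\label{eq:coh}
H^i(P,U)=H^i(\n,U)^L=H^i(X,G\times^PU)^G .
\end{equation}
These groups are computed by the complex $(\bigwedge^\bullet\n^*\otimes U)^L$. In
particular they commute with direct limits.

We use mixed Hodge modules \cite{Sa}, regarded as left $D$-modules with a Hodge filtration
$F_\bullet$. We also use their twists by real line bundles $\Theta$, as defined in
\cite[\S2]{DV}. If $\Theta$ is an honest line bundle, a $\Theta$-twisted Hodge module is
the tensor product of $\Theta$ with an ordinary one. The following theorem is
\cite[Th.~1.3]{DV} for full flag varieties, and is proved in general in \cite{DMB}; see
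\S1.4 there.

\begin{thm}[Davis--Vilonen, Davis--Mason-Brown]\label{thm:DMB}
Let $Y$ be a generalized flag variety of a complex semisimple group. Let
$\Theta\in\operatorname{Pic}(Y)\otimes\R$ be such that $\Theta\otimes\omega_Y^{-1/2}$ is
nef, that is, given by a dominant weight. If $\cK$ is a $\Theta$-twisted mixed Hodge
module on $Y$, then $H^i(Y,F_p\cK)=0$ for all $i>0$ and all $p$.
\end{thm}

\begin{thm}\label{thm:van}
If $V$ is any $(\g,P)$-module, then $H^i(P,S^d\otimes V)=0$ for all $i>0$ and $d\ge0$.
Consequently $U(\g)\otimes_{U(\p)}S^d(\n)$ is a projective $(\g,P)$-module.
\end{thm}

\begin{proof}
The induced module represents the functor $V\mapsto(S^d\otimes V)^P$, so the second
statement follows from the first. By \eqref{eq:coh} we may assume that $G$ is simply
connected. Finitely generated submodules of $V$ lie in category $\mathcal O$ and so have
finite length. Hence we may assume that $V$ is simple.

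Let $X_B$ be the full flag variety of $G$. The weights of $V$ are integral. By
Beilinson--Bernstein localization \cite{BB}, there are a line bundle $\cL$ on $X_B$, with
$\cL\otimes\omega_{X_B}^{-1/2}$ nef, and a simple $P$-equivariant $D$-module $\cM_0$ on
$X_B$, such that
\[
H^0(X_B,\cM_0\otimes\cL)=V,\qquad H^i(X_B,\cM_0\otimes\cL)=0\quad(i>0).
\]
Here $\cM_0$ is the intersection cohomology module of the closure of a $P$-orbit. Put
$Z=X\times X_B=G\times^PX_B$, and let $\cM$ be the intersection cohomology module of the
closure of the corresponding $G$-orbit in $Z$. Then $\cM$ underlies a Hodge module.

We use the same symbols for bundles on $X$ or $X_B$ and for their pullbacks to $Z$. The
equivariant sheaf $\cM\otimes\cL$ restricts to $\cM_0\otimes\cL$ on the fiber of $Z\to X$.
So its direct image on $X$ is $G\times^PV$, and its higher direct images vanish. By
\eqref{eq:coh} and the projection formula, it is enough to prove
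\begin{equation}\label{eq:goal}
H^i(Z,\cM\otimes\cL\otimes S^dT_X)=0\qquad(i>0).
\end{equation}

Let $\iota:Z\to Y=X\times X\times X_B$ be given by the diagonal of $X$. The variety $Y$ is
a generalized flag variety of $G^3$. Put
\[
\Theta=\omega_X^{1/2}\boxtimes\omega_X^{1/2}\boxtimes\cL .
\]
Then $\Theta\otimes\omega_Y^{-1/2}$ is trivial on the first two factors and nef on the
third. The restriction $\Theta|_Z$ is the honest line bundle $\omega_X\otimes\cL$. So the
$D$-module direct image $\cK=\iota_+(\cM\otimes\Theta|_Z)$ is a $\Theta$-twisted Hodge
module, and Theorem \ref{thm:DMB} applies to it. It follows that $\gr^F\cK$ has no higher
cohomology.

If $t_1,\dots,t_n$ are local equations for $Z$, then locally
$\cK=\cM\otimes\C[\del_{t_1},\dots,\del_{t_n}]$. Up to a shift, its Hodge filtration is
the tensor product of $F_\bullet\cM$ and the degree filtration. In global terms, with $N$
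the normal bundle of $Z$, this says that
\[
\gr^F\cK=\iota_*\Bigl((\gr^F\cM\otimes\Theta|_Z\otimes\det N)
\otimes_{S(T_Z)}S(T_Y|_Z)\Bigr).
\]
Here $N=T_X$, so $\Theta|_Z\otimes\det N=\cL$. Forgetting the second factor of $Y$ is a
retraction onto $Z$, so $T_Y|_Z=T_Z\oplus N$. Therefore, as $\mathcal O_Y$-modules,
\[
\gr^F\cK\simeq\bigoplus_{p,d}\iota_*\bigl(\gr^F_p\cM\otimes\cL\otimes S^dT_X\bigr).
\]
So no summand has higher cohomology. The filtration $F_\bullet\cM$ is bounded below and
exhaustive, and \eqref{eq:goal} follows.
\end{proof}

Theorem \ref{thm:van} remains true if we drop the commutation relations of $\g$. By a
\emph{connection} on a rational $P$-module $V$ we mean a $P$-equivariant linear map
$\g\otimes V\to V$, written $x\otimes u\mapsto xu$, which extends the action of $\p$. The
semiholonomic Verma modules of Eastwood and Slov\'ak \cite{ESl} are the basic examples.

\begin{cor}\label{cor:conn}
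If $V$ has a connection, then $H^i(P,S^d\otimes V)=0$ for all $i>0$ and $d\ge0$.
\end{cor}

\begin{proof}
Say that a $P$-module is \emph{bounded by $m$} if all eigenvalues of $E$ on it are
$\le m$. If $W\subset V$ is $P$-stable and bounded by $m$, then so is
$W+\g W=W+\n^-W$. Iterating, we see that the smallest $\g$-stable subspace containing $W$
is $P$-stable and bounded by $m$. So $V$ is a union of bounded modules with connection,
and we may assume that $V$ is bounded by some $m$.

We use induction on $m$. If $m<0$ then $(\bigwedge^\bullet\n^*\otimes S^d\otimes V)^L=0$,
because $\n^*$ and $S^d$ are bounded by $0$. In general, let $W$ be the span of the
vectors
\[
x(yu)-y(xu)-[x,y]u,\qquad x,y\in\g,\quad u\in V.
\]
Then $W$ is $P$-stable. By equivariance these vectors vanish if $x$ or $y$ lies in $\p$.
So $W$ is bounded by $m-2$, and so is the $\g$-stable subspace $V'$ which it generates.
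The induction hypothesis applies to $V'$, and Theorem \ref{thm:van} applies to $V/V'$.
\end{proof}

\section{Quantizing symbols on a parabolic geometry}\label{sec_curved}

A \emph{parabolic geometry} of type $(\GR,\PR)$ is a principal $\PR$-bundle
$\cG\to\Sigma$ with a Cartan connection; see \cite{CSl}. We assume neither regularity nor
normality. Each $x\in\g$ defines a complex vector field $\del_x$ on $\cG$. Right
translation by $\PR$ transforms these fields by the adjoint action, and for $x\in\p$ they
generate that translation. We have
\begin{equation}\label{eq:curv}
[\del_x,\del_y]=\del_{[x,y]}-\del_{\kappa(x,y)},
\end{equation}
where the curvature $\kappa:\cG\to\bigwedge^2(\g/\p)^*\otimes\g$ is equivariant. The
\emph{flat model} is $\GR\to\XR$, where $\kappa=0$.

Symbols of degree $d$ on $\Sigma$ are equivariant maps $\phi:\cG\to S^d$. A character
$\chi:\PR\to\C^\times$ defines a line bundle $\cL_\chi$ on $\Sigma$. Its sections are the
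functions $u$ on $\cG$ with $u(zp)=\chi(p)^{-1}u(z)$.

Fix $d$, and consider the formal linear combinations of expressions
\[
k_1\cdots k_r\cdot\del_{x_1}\cdots\del_{x_s}\langle\ell,\phi\rangle,
\qquad r,s\ge0,\quad x_i\in\g,\quad\ell\in(S^d)^*,
\]
in which each $k_i$ is an iterated derivative, along fields $\del_x$, of a component of
$\kappa$. These form a direct sum of tensor representations of $P$. Each of them assigns a
function on $\cG$ to every geometry and every symbol $\phi$. Let $\cN_d$ be the quotient
by those which always assign $0$.

The action of $\PR$ on expressions corresponds to right translation of functions. So the
subspace we divided by is $\PR$-stable, hence $\p$-stable, hence $P$-stable. Thus $\cN_d$
is a rational $P$-module. The operators $\del_x$ give it a connection. An element of
$(\cN_d\otimes S^j)^P$ is a natural differential operator from symbols of degree $d$ to
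symbols of degree $j$.

\begin{thm}\label{thm:curved}
For each $\chi$ and $d$ there is a universal formula
\begin{equation}\label{eq:formula}
\Q^0(\phi)u=\sum n(\phi)\,\del_{y_1}\cdots\del_{y_i}u,
\qquad n\in\cN_d,\quad y_1,\dots,y_i\in\g,\quad i\le d,
\end{equation}
which, on every parabolic geometry of type $(\GR,\PR)$, attaches to each symbol $\phi$ of
degree $d$ a differential operator on $\cL_\chi$ with principal symbol $\phi$. In
particular $\Q^0$ is local and commutes with local isomorphisms of geometries.
\end{thm}

\begin{proof}
Let $\cW_j$ be the space of finite sums of the shape \eqref{eq:formula} with $i\le j$,
modulo those which always give the zero function on $\cG$. Let $\PR$ act by
$(pw)(\phi,u)(z)=\chi(p)\,w(\phi,u)(zp)$. Then $\cW_j$ is an equivariant quotient of
$\cN_d\otimes\bigoplus_{i\le j}\g^{\otimes i}$, so it is a rational $P$-module. Its
invariant elements take their values in sections of $\cL_\chi$.

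We claim that
\begin{equation}\label{eq:grW}
\cW_j/\cW_{j-1}\simeq\cN_d\otimes S^j .
\end{equation}
By \eqref{eq:curv} and the Leibniz rule, the factors of $\del_{y_1}\cdots\del_{y_j}$
commute modulo $\cW_{j-1}$. A factor with $y_i\in\p$ can then be moved next to $u$, where
it acts by a scalar. So we have a surjection from the right side of \eqref{eq:grW} to the
left side.

To see that it is injective, fix a geometry, a symbol $\phi$ and a point $z\in\cG$. Take
sections $u$ whose $(j-1)$-jet vanishes at the image of $z$. On these, elements of
$\cW_{j-1}$ vanish at $z$. A representative of $\sum_bn_b\otimes s_b$ gives the pairing of
$\sum_bn_b(\phi)(z)s_b\in S^j$ with the $j$th derivative of $u$, and that derivative is
arbitrary. This proves the claim.

By \eqref{eq:grW} and Corollary \ref{cor:conn}, $H^1(P,\cW_{d-1})=0$. Hence
$\cW_d^P\to(\cN_d\otimes S^d)^P$ is onto. We take for $\Q^0$ any preimage of the identity
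operator $\phi\mapsto\phi$.
\end{proof}

\section{Proof of (II) and (III) in Theorem \ref{thm:main}}\label{sec_II}

\begin{lem}\label{lem:ext}
Every $G$-map $b:\RR^d\to\RR^j$ is the restriction of a $\GR$-equivariant differential
operator $\A^d\to\A^j$, which comes from an element of $(\cN_d\otimes S^j)^P$.
\end{lem}

\begin{proof}
Using the flat model, define $\mathrm{ev}:\cN_d\to(\RR^d)^*$ by
$\mathrm{ev}(n)(\phi)=n(\phi)(1)$. Since $n$ commutes with left translations,
\[
\mathrm{ev}(\del_xn)(\phi)=\frac{d}{ds}\Big|_{s=0}n(e^{-sx}\phi)(1)=-\mathrm{ev}(n)(x\phi)
\]
for real $x$, and so for all $x\in\g$. Thus $\mathrm{ev}$ is a map of $P$-modules with
connection. It is onto, because a regular map $G\to S^d$ is determined by its derivatives
at $1$.

The kernel of $\mathrm{ev}$ has a connection. So by Corollary \ref{cor:conn}, the map
$(\cN_d\otimes S^j)^P\to((\RR^d)^*\otimes S^j)^P$ is onto. Let $U$ be a preimage of the
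invariant element $\phi\mapsto b(\phi)(1)$. For $\phi\in\RR^d$, the symbols $U(\phi)$ and
$b(\phi)$ agree at $1$. By equivariance they agree everywhere.
\end{proof}

We now prove (II). Apply Theorem \ref{thm:curved} to half-densities on the flat model. We
get a map $\Q^0:\A\to\B$ satisfying (i), (iv) and (v) of \eqref{eq:ax}. If $\phi\in\RR$,
the coefficients in \eqref{eq:formula} are regular functions on $G$. So $\Q^0$ maps $\RR$
into $\DD$, and it maps onto $\DD$ because $\gr\DD=\RR$.

Let $\bq'$ be any $G$-equivariant quantization map. On $\RR^d$ we have
$(\Q^0)^{-1}\bq'=1+\sum_{j<d}b_j$ for some $G$-maps $b_j:\RR^d\to\RR^j$. Extend $b_j$ to
$U_j$ by Lemma \ref{lem:ext}, and put $\Q^1=\Q^0(1+\sum_{j<d}U_j)$ on $\A^d$. Then $\Q^1$
extends $\bq'$ and satisfies (i), (iv) and (v). We finish by averaging as in
\cite[Lem.~7.1]{Br}:
\[
\Q^2(\phi)=\tfrac12\bigl(\Q^1(\phi)+\Q^1(\phi^\alpha)^\beta\bigr),\qquad
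\Q(\phi)=\tfrac12\Bigl(\Q^2(\phi)+\overline{\Q^2(\overline\phi)}\Bigr).
\]
The map $\Q$ satisfies all of \eqref{eq:ax}. It still extends $\bq'$, since $\bq'$
satisfies (ii) and (iii). This proves (II). Each operation we used makes sense on curved
geometries, so $\Q$ is the flat case of a natural quantization on all parabolic geometries
of type $(\GR,\PR)$.

\begin{lem}\label{lem:count}
The local $\GR$-equivariant linear maps $\A^d\to\A^j$ form a space of dimension
$\dim\Hom_L(S^d,S^j)$.
\end{lem}

\begin{proof}
By Peetre's theorem \cite{Pe} and the compactness of $\XR$, local maps are differential
operators. The equivariant ones form the space $(V\otimes S^j)^P$, where
$V=U(\g)\otimes_{U(\p)}(S^d)^*$. By Theorem \ref{thm:van}, its dimension is the Euler
characteristic of the complex
\[
\Bigl({\textstyle\bigwedge^\bullet}\n^*\otimes S(\n^-)\otimes(S^d)^*\otimes S^j\Bigr)^L .
\]
This complex is finite-dimensional, as one sees from the eigenvalues of $E$. Now
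$\n^*\simeq\n^-$ as $L$-modules. By the Koszul resolution, the alternating sum of the
characters of $\bigwedge^i\n^-\otimes S(\n^-)$ is the trivial character.
\end{proof}

Fix one solution $\Q$. Its inverse is local, by (i), (iv) and induction on the order. The
axioms \eqref{eq:ax} concern one degree at a time. The maps which satisfy them on $\A^d$
are exactly the maps $\Q(1+\sum_{j<d}U_j)$, where $U_j:\A^d\to\A^j$ is local, equivariant
and real, and is zero for $d-j$ odd. So Lemma \ref{lem:count} gives the dimension in
(III).

Finally, suppose that a highest weight $\nu$ of $L$ occurs in $S^j$ and in $S^d$ with
$j\ne d$. Squaring highest weight vectors, we find $2\nu$ in $S^{2j}$ and in $S^{2d}$,
whose degrees have the same parity. This gives the criterion for uniqueness, and completes
the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:open}
The proof of Lemma \ref{lem:count} also shows that the local equivariant maps
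$\g\otimes\A^d\to\A^j$ form a space of dimension $\dim\Hom_L(\g\otimes S^d,S^j)$. If $\n$
is abelian, this is zero for $j<d-1$, and so \eqref{eq:three} holds for all $\phi\in\A$.
For general $X$ we only know that, for each extension of $\bq$, the terms
$C_p(\mu^x,\cdot)$ with $p\ge3$ are differential operators on $\XR$ which vanish on $\RR$.
We do not know whether they can all be made zero.
\end{remark}

\section{The operators $\Lambda^x$ and the symmetrization map}\label{sec_La}

In this section $X$ is the full flag variety. Then $\RR$ is the ring of functions on the
nilpotent cone \cite{Ko}, and $\DD$ is the quotient of $U(\g)$ with infinitesimal
character $0$. We write $x$ for $\eta^x$, and $\mathrm{sym}:S(\g)\to\DD$ for
symmetrization. Let $J$ be the invariant power series on $\g$ whose restriction to a
Cartan subalgebra is
\[
J(x)=\prod_{\alpha>0}\frac{\alpha(x)/2}{\sinh(\alpha(x)/2)} .
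\]
Duflo's theorem \cite{Du} gives $\T(\mathrm{sym}(\del(J^{-1})p))=p(0)$ for $p\in S(\g)^G$.
Both sides are invariant functionals, so this holds for all $p\in S(\g)$. Hence
\begin{equation}\label{eq:duflo}
\T(\mathrm{sym}(p))=(\del(J)p)(0),\qquad\text{that is,}\qquad\T(\exp x)=J(x)
\end{equation}
as formal power series.

Brylinski conjectured in \cite[\S10]{Br} that $\Lambda^x=D_1^{-1}D_2$, where $D_1$ and
$D_2$ are algebraic differential operators on $T^*X$, and $D_1$ is invertible on $\RR$ and
has some further properties. Invertibility alone already rules this out.

\begin{prop}\label{prop:La}
Let $G=SL_3(\C)$, and let $f$ be the matrix unit $E_{31}$. If $D_1$ and $D_2$ are
algebraic differential operators on $T^*X$ with $D_1\Lambda^f=D_2$ on $\RR$, then $D_1$ is
not injective on $\RR$.
\end{prop}

\begin{proof}
Let $e=E_{13}$, of weight $\theta$, and put $m=\mu^e$. The weight $k\theta$ occurs once in
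$\bigoplus_{j\le k}\RR^j$. Hence $\bq(m^k)=e^k$, and $\Lambda^f(m^k)=c_km^{k-1}$ for some
scalar $c_k$. In the same way $f^k\in\cV^k$. Put $t_k=\T(f^ke^k)$. Pairing
\eqref{eq:three} with $f^{k-1}$, we get $t_k=c_kt_{k-1}$.

The matrix $\exp(af)\exp(be)$ has eigenvalues $1$ and $\exp(\pm s)$, where
$y=ab=4\sinh^2(s/2)$. Also $\T(f^je^k)=0$ for $j\ne k$. So \eqref{eq:duflo} and the
Campbell--Hausdorff formula give
\[
\sum_{k\ge0}\frac{t_k}{k!^2}\,y^k
=\Bigl(\frac{s/2}{\sinh(s/2)}\Bigr)^2\frac{s}{\sinh s}=\frac{s^3}{y\sinh s}.
\]
We expand the right side by taking the coefficient of $z^3$ in the classical identity
\[
\frac{\sinh zs}{\sinh s}=\sum_{k\ge0}\frac{z\prod_{j=1}^k(z^2-j^2)}{(2k+1)!}\,y^k .
\]
With $h_k=\sum_{j=1}^kj^{-2}$, the result is
\begin{equation}\label{eq:ck}
t_k=(-1)^k\,\frac{6\,k!^2\,(k+1)!^2}{(2k+3)!}\,h_{k+1},\qquad
c_k=-\frac{k^2(k+1)}{2(2k+3)}\cdot\frac{h_{k+1}}{h_k}.
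\end{equation}

On the open set where $m\ne0$ we have $D_1(m^{k-1})=P_1(k)m^k$ and $D_2(m^k)=P_2(k)m^k$.
Here $P_1$ and $P_2$ are polynomials in $k$ whose coefficients are regular functions, and
$c_kP_1(k)=P_2(k)$. Suppose that $D_1$ is injective, so that $P_1\ne0$. Evaluating at a
suitable point, we see that $c_k$ is a rational function of $k$ for large $k$.

Since $h_{k+1}/h_k=1+((k+1)^2h_k)^{-1}$, it follows from \eqref{eq:ck} that $h_k$ is also
a rational function of $k$ for large $k$. This function has rational values at all large
integers, so it is defined over $\mathbb Q$. Its limit at infinity is then rational. But
the limit is $\pi^2/6$.
\end{proof}

Symmetrizing Kostant's harmonic polynomials defines a second equivariant quantization map
$\mathbf r:\RR\to\DD$. Brylinski conjectured in \cite[Rem.~9.4]{Br} that $\mathbf r=\bq$.

\begin{prop}
For the full flag variety of $SL_4(\C)$ we have $\mathbf r\ne\bq$.
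\end{prop}

\begin{proof}
Identify $\g$ with $\g^*$, and put $p_k(x)=\tr x^k$. The invariant quartics have the basis
$p_2^2,p_4$, and the invariant quadrics are the multiples of $p_2$. So there is an
invariant quartic $p\ne0$ with $\del(p_2)p=0$. Also $\del(p_3)p=0$, since there are no
linear invariants. Hence the partial derivatives $\del p/\del x_a$, for a basis $x_a$ of
$\g$, are harmonic cubics.

If $\mathbf r=\bq$, their symmetrizations lie in $\cV^3$. Euler's formula and the trace
property then give
\[
4\,\T(\mathrm{sym}(p))=\sum_a\T\bigl(x_a\,\mathrm{sym}(\del p/\del x_a)\bigr)=0 .
\]
On the other hand $\log J=\sum_{\alpha>0}(-\alpha^2/24+\alpha^4/2880-\cdots)$, and
$\sum_{\alpha>0}\alpha^4=4p_4+3p_2^2$. So the quartic term of $J$ is $p_4/720$ plus a
multiple of $p_2^2$. By \eqref{eq:duflo}, $\T(\mathrm{sym}(p))=\del(p_4)p/720$. This is
nonzero, because $\del(p_2^2)p=0$ and the pairing of invariant quartics is nondegenerate.
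\end{proof}

\section{$\widehat\RR$ is a Hilbert space of holomorphic functions}\label{sec_fock}

We end by proving the conjecture of \cite[\S12]{Br}. Here $X$ is again arbitrary. Fix a
$(G_c\cap L)$-invariant hermitian norm on $\n^-$. It gives a $G_c$-invariant norm $|\xi|$
on the fibers of $T^*X$.

\begin{thm}\label{thm:fock}
There is a constant $C$ such that
\begin{equation}\label{eq:bound}
|\phi(\xi)|\le\frac{(C|\xi|)^d}{d!}\,\ip\phi\phi^{1/2}
\qquad\text{for all }d\ge0,\ \phi\in\RR^d,\ \xi\in T^*X .
\end{equation}
Hence $\widehat\RR$ is a Hilbert space of holomorphic functions on $T^*X$ with a
reproducing kernel. Its elements satisfy
$|\phi(\xi)|\le\exp(C|\xi|)\,\ip\phi\phi^{1/2}$.
\end{thm}

\begin{proof}
We may assume $d\ge1$. The constants $C_1,C_2,\dots$ below do not depend on $d$, $k$ or
$\phi$. Identify $M=U(\n^-)$ with $S(\n^-)$ by symmetrization. Let $|\cdot|_0$ be the norm
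on $S^m(\n^-)$ induced from $(\n^-)^{\otimes m}$. Give $M$ the Hilbert norm for which the
$S^m(\n^-)$ are orthogonal and carry the norms $m!\,|\cdot|_0$. This norm is
$(G_c\cap L)$-invariant. On $S^m(\n^-)$, multiplication by a unit vector has norm at most
$m+1$, and a unit partial derivative has norm at most $1$.

By the formula for the derivative of the exponential map, left multiplication by $f_a$
becomes the operator on $S(\n^-)$ given by
\[
\exp x\ \longmapsto\ \Bigl(\frac{\ad x}{\exp(\ad x)-1}\,f_a\Bigr)\exp x,\qquad x\in\n^- .
\]
As $\n^-$ is nilpotent, this is a finite sum of terms, each a constant coefficient
differential operator followed by multiplication by a vector. Since
$M_i\subset S^{\le i}(\n^-)$, its norm on $M_i$ is at most $C_1(i+1)$.

Let $A=\bq(\phi)$, and let $a_k$ be the $L^2$ norm of $A_k$ on $G_c$ for the Haar
probability measure. By Proposition \ref{prop:Delta}, $a_0^2=\ip\phi\phi$. Equivariance of
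$A$ gives $e_aA_k=-\del_{e_a}A_{k-k_a}$, and so
\[
\square A_k=2\sum_af_a\,\del_{e_a}A_{k-k_a}.
\]
The coordinates of $A$ are matrix coefficients of $\DD_{\le d}$, whose weights have length
$O(d)$. On such functions $\del_{e_a}$ has $L^2$ operator norm at most $C_2d$. Lemma
\ref{lem:cas} now gives, for $k\ge1$,
\[
a_k\le\frac{C_3d}{k}\,\max_{i<k}a_i,\qquad\text{and hence}\qquad
a_k\le a_0\prod_{i=1}^k\max\Bigl(1,\frac{C_3d}{i}\Bigr)\le a_0\exp(C_3d).
\]

We have $A_k=0$ for $k>d\max_ak_a$. The symbol $\phi:G\to S^d=S^d(\n^-)$ is the component
of $A$ of degree $d$. Therefore
\[
d!\,\Bigl(\int_{G_c}|\phi(g)|_0^2\,dg\Bigr)^{1/2}\le C_4^d\,a_0 .
\]
If $\phi_i$ is an orthonormal basis of $\RR^d$ for this integral, then
$\sum_i|\phi_i(g)|_0^2$ is constant on $G_c$, and so equals $\dim\RR^d$. Hence
$|\phi(g)|_0^2\le\dim\RR^d\cdot\int_{G_c}|\phi|_0^2$. For a covector $\xi$ at $gP$, with
$g\in G_c$, we have $|\phi(\xi)|\le|\xi|^d\,|\phi(g)|_0$. Since $\dim\RR^d$ grows at most
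polynomially, \eqref{eq:bound} follows.

By \eqref{eq:bound}, each series $\sum_d\phi_d$ in $\widehat\RR$ converges locally
uniformly on $T^*X$, and its sum satisfies the stated bound. The sum determines the
$\phi_d$, which are its Taylor components along the fibers.
\end{proof}

\end{document}
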